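\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bl}{B\ell}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}

\title{Small solutions of norm equations and the algebraic unknotting number}
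\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodzik and Politarczyk that one can decide whether a knot has algebraic unknotting number $1$.
A Seifert matrix turns the question into a norm equation. Minkowski's theorem and the pigeonhole principle then bound the height of its smallest solution explicitly.
The algorithm needs no cyclicity test for the Alexander module and computes no class group or unit group.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
The algebraic unknotting number $u_a(K)$ of a knot $K$ counts the fewest crossing changes that make the Alexander polynomial of $K$ trivial.
It was introduced by Murakami \cite{Murakami}, and it depends only on the Blanchfield pairing \cite{BF}.
Murakami and Fogel \cite{Murakami,Fogel} characterized the knots with $u_a(K)=1$: the Alexander module must have a generator with a prescribed self-pairing.
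As the module is infinite, this criterion is not by itself a decision procedure. Borodzik and Politarczyk recently supplied one.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm:alg}
Given any knot $K$, one can decide by an explicit and effective algorithm whether $u_a(K)=1$.
\end{theorem}

We give a simpler proof, with a different algorithm; see Subsection~\ref{sub:algorithm}.
The Alexander polynomial may be non-monic or reducible, and it may have repeated factors.
We also recover the application given in \cite{BP} by a direct calculation.

\begin{theorem}[{\cite[Theorem 1.2]{BP}}]\label{thm:sum}
For $K_1=T(2,5)$ and $K_2=-T(2,3)$ we have $u_a(K_1)=2$ and $u_a(K_2)=u_a(K_1\#K_2)=1$.
\end{theorem}

\subsection{Review of the algorithm}
The algorithm of \cite[Section 7.3]{BP} first decides whether the Alexander module is cyclic and, if it is, constructs a generator.
This uses ideal membership over $\Z[t^{\pm1}]$, principal ideal tests in rings of $S$-integers, and Milnor patching over a conductor square.
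After signature and congruence tests, it decides whether a certain unit is a norm, by computing the unit group of a possibly non-maximal order.

We keep the criterion of Murakami and Fogel, and we discard repeated factors of the Alexander polynomial, as \cite{BP} does.
Everything else is replaced by two observations.

First, an element with the prescribed self-pairing is automatically a generator. Hence cyclicity never has to be tested.
What remains is an equation $a\ol{a}=\pm c$, with the unknown $a$ in an ideal $I$ of a ring $R$ with involution. The data $R$, $I$, $c$ are read off from a Seifert matrix.

Second, a large solution $a$ can be used to produce a smaller one.
We approximate many fractional powers of $a$ by lattice points.
Two of these points differ by a unit $u$ of $R$, and then $u$ is close to $a^\mu$ for some $0<\mu\le\frac12$.
The element $a\ol{u}/u$ is again a solution, and it is close to $a^{1-2\mu}$.
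This bounds the smallest solution (Theorem~\ref{thm:bound}), and the algorithm is a search up to that bound.

The gain is in the proof, not in the running time. Our bound is very large, and the methods of \cite{BP} are better suited to actual computation.
We do not address the structural results on obstruction groups that are also obtained there.

\subsection{Connections to number theory}
Reducing a solution of a norm equation by units is a classical idea.
For relative norm equations in number fields, see the algorithm of Fieker, Jurk and Pohst \cite{FJP} and the height bound of Akhtari and Vaaler \cite[Theorem 1.1]{AV}.
The latter is the closest analogue of Theorem~\ref{thm:bound} known to us. It is expressed through a system of independent relative units.
Our ring $R$ may have zero divisors and need not be a finitely generated abelian group, and our bound involves no units.

Producing a unit from two congruent lattice points is the device behind the usual proof of Dirichlet's unit theorem; see \cite[Chapter 2]{BS}.
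We apply it in one direction only, the one given by the solution itself.
The variable $z=(1-t)^{-1}$ used below is standard in the study of Seifert forms; see Trotter \cite{Trotter}.

\subsection{Structure of the paper}
Section~\ref{sec:hermitian} passes from the knot to the norm equation.
Section~\ref{sec:prelim} states the textbook facts that we use, and Section~\ref{sec:norm} proves the height bound.
Theorems~\ref{thm:alg} and~\ref{thm:sum} are deduced in Section~\ref{sec:knot}.

\section{Hermitian forms}\label{sec:hermitian}
Let $\Lambda=\Z[t^{\pm1}]$. A bar always denotes the involution induced by $t\mapsto t^{-1}$, and $\epsilon$ denotes a sign $\pm1$.

\subsection{Blanchfield pairings}
Let $V$ be a Seifert matrix of $K$, of size $n=2g$. The Alexander polynomial $\Delta=t^{-g}\det(V-tV^T)$ satisfies $\ol{\Delta}=\Delta$ and $\Delta(1)=1$.
In this section we assume $\Delta\ne1$. For $x,y\in\Lambda^n$ put
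\begin{equation}\label{eq:H}
  \pair{x}{y}=x^TH\ol{y},\qquad\text{where}\quad H=(t-1)\,t^{-g}\adj(V-tV^T).
\end{equation}
Writing $H=(t-1)\Delta\,(V-tV^T)^{-1}$, we see that $\ol{H}^T=H$. Thus $\pair{y}{x}=\ol{\pair{x}{y}}$.

The proof of Theorem~\ref{thm:alg} takes two results from knot theory.

\begin{theorem}[{see \cite[Theorem 1.3]{FP}}]\label{thm:seifert}
The Alexander module of $K$ with its Blanchfield pairing is isometric to $M=\Lambda^n/(tV-V^T)\Lambda^n$ with the pairing
$\Bl(x,y)=\pair{x}{y}/\Delta\in\Q(t)/\Lambda$.
\end{theorem}

\begin{theorem}[Murakami \cite{Murakami}, Fogel \cite{Fogel}]\label{thm:fogel}
We have $u_a(K)=1$ if and only if $M$ is generated by an element $x$ with $\Bl(x,x)=\pm1/\Delta$.
\end{theorem}

Theorem~\ref{thm:fogel} is also the case of $1\times1$ matrices in \cite[Theorem 1.1]{BF}. The requirement that $x$ generate $M$ can be dropped.

\begin{lemma}\label{lem:generator}
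If $x\in M$ and $\Bl(x,x)=\epsilon/\Delta$, then $M=\Lambda x$.
\end{lemma}
\begin{proof}
We have $\Delta M=0$, and $y\mapsto\epsilon\pair{y}{x}$ defines a linear map $M\to\Lambda/(\Delta)$ sending $x$ to $1$.
If $M'$ is its kernel, then $M=\Lambda x\oplus M'$ and $\Lambda x\cong\Lambda/(\Delta)$.
The zeroth Fitting ideal is multiplicative on direct sums, so
\[(\Delta)=\Fitt_0(M)=\Delta\cdot\Fitt_0(M').\]
Hence $\Fitt_0(M')=\Lambda$. Since this ideal annihilates $M'$, we get $M'=0$.
\end{proof}

\subsection{Reduction by the radical}\label{sub:radical}
Let $p\in\Z[t]$ be the square-free part of $\Delta$, normalized by $p(0)\ne0$ and $p(1)=1$. Put
\[d=\deg p,\qquad R=\Lambda/(p),\qquad \cA=\Q[t^{\pm1}]/(p).\]
The ideal $(p)$ is the radical of $(\Delta)$, so both rings inherit the involution. By Gauss's lemma, $R\subset\cA$.
The algebra $\cA$ is a product of number fields. The complex embeddings of its factors are given by the evaluations $a\mapsto a(\xi)$ at the $d$ roots $\xi$ of $p$, and $\ol{a}(\xi)=a(\xi^{-1})$.

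Since $\Delta(1)=1$, the element $1-t$ is invertible in $\Lambda/(\Delta)$, and hence in $R$. Its inverse $z$ satisfies
\[z+\ol{z}=1.\]
We write $w=z\ol{z}$. The next lemma plays the role of \cite[Lemma 5.1]{BP}; we prove it by Newton's iteration.

\begin{lemma}\label{lem:radical}
The congruence $\pair{x}{x}\equiv\epsilon$ is solvable modulo $\Delta$ if and only if it is solvable modulo $p$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, work over $\Lambda/(\Delta)$ and suppose that $\pair{x}{x}=\epsilon(1+r)$ with $r\in(p^k)$, $k\ge1$.
Then $\ol{r}=r$, and $x'=(1-zr)x$ satisfies
\[\pair{x'}{x'}=\epsilon(1-r+wr^2)(1+r)\equiv\epsilon\pmod{p^{2k}}.\]
As $p$ is nilpotent in $\Lambda/(\Delta)$, finitely many such steps give an exact solution.
\end{proof}

\subsection{Passing to a norm equation}
For an integer $k$ let $v_k=(1,k,\dots,k^{n-1})^T$.

\begin{proposition}\label{prop:norm}
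\leavevmode
\begin{enumerate}
\item If $u_a(K)=1$, then $\pair{v_k}{v_k}$ is invertible in $\cA$ for some $0\le k\le 2nd$.
\item Suppose $v\in\Z^n$ and $c=\pair{v}{v}\in R$ is invertible in $\cA$. Let $I\subset R$ be the ideal generated by the entries of $Hv$.
Then $c\in I$, and $u_a(K)=1$ if and only if $a\ol{a}=\pm c$ for some $a\in I$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorems~\ref{thm:seifert} and~\ref{thm:fogel} and the two lemmas, $u_a(K)=1$ if and only if $\pair{x}{x}=\pm1$ for some $x\in R^n$.

Let $\xi$ be a root of $p$. The matrix $V-\xi V^T$ is singular, so its adjugate has rank at most one. Hence there are $\alpha,\beta\in\CC^n$ with $H(\xi)=\alpha\beta^T$, that is,
\begin{equation}\label{eq:rank}
  \pair{x}{y}(\xi)=\bigl(\alpha^Tx(\xi)\bigr)\bigl(\beta^Ty(\xi^{-1})\bigr)\qquad\text{for all }x,y\in R^n.
\end{equation}

If $u_a(K)=1$, then $\alpha$ and $\beta$ are nonzero. So $\pair{v_k}{v_k}(\xi)$ is a nonzero polynomial in $k$ of degree less than $2n$.
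The $d$ roots $\xi$ therefore exclude fewer than $2nd$ values of $k$, which proves (1).

For (2), note that $I$ is the set of elements $a=\pair{x}{v}$ with $x\in R^n$; in particular $c\in I$. For such $a$, formula \eqref{eq:rank} at all the roots of $p$ gives
\[a\ol{a}=\pair{x}{v}\pair{v}{x}=\pair{x}{x}\,c.\]
As $c$ is not a zero divisor, $a\ol{a}=\epsilon c$ is equivalent to $\pair{x}{x}=\epsilon$.
\end{proof}

\section{Number-theoretic preliminaries}\label{sec:prelim}

\subsection{Minkowski's theorem}
For a number field $E$, we write $\cO_E$ for its ring of integers, $d_E$ for its discriminant and $\nu_\fp$ for the valuation at a prime ideal $\fp$.
The absolute norm of an element or a fractional ideal is denoted by $\Nm$.

\begin{theorem}[{Minkowski; see \cite[Theorem I.5.3]{Neukirch}}]\label{thm:minkowski}
Let $\fb$ be a nonzero fractional ideal of $E$. Let $r_\sigma>0$ be numbers indexed by the embeddings $\sigma\colon E\to\CC$, equal for complex conjugate embeddings.
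If $\prod_\sigma r_\sigma>\sqrt{|d_E|}\,\Nm\fb$, then some nonzero $y\in\fb$ satisfies $|\sigma(y)|<r_\sigma$ for all $\sigma$.
\end{theorem}
The reference treats integral ideals; the fractional case follows by clearing a denominator.

\subsection{Heights}
Let $\alpha\ne0$ be an algebraic number with minimal polynomial $\ell\prod_{i=1}^k(X-\alpha_i)$ over $\Z$, where $\ell>0$. Its \emph{Weil height} is
\begin{equation}\label{eq:height}
  h(\alpha)=\frac1k\log\Bigl(\ell\prod_{i=1}^k\max(1,|\alpha_i|)\Bigr).
\end{equation}
In particular, if $\alpha$ is an algebraic integer and $|\alpha_i|\le C$ for all $i$, where $C\ge1$, then $h(\alpha)\le\log C$.

The height descends to the group $\Gamma$ of nonzero algebraic numbers modulo roots of unity. Rational powers are uniquely defined in $\Gamma$, and
\begin{equation}\label{eq:rules}
  h(\alpha\beta)\le h(\alpha)+h(\beta),\qquad h(\alpha^\lambda)=|\lambda|\,h(\alpha)\quad\text{for }\lambda\in\Q;
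\end{equation}
see \cite[Sections 1.5 and 1.6]{BG}. For $a\in\cA^\times$ we set $h(a)=\max_\xi h(a(\xi))$, where $\xi$ runs over the roots of $p$.

\section{The integral norm problem}\label{sec:norm}
We keep the notation of Subsection~\ref{sub:radical}. Fix an ideal $I\subset R$, given by generators, and an element $c\in I$ which is invertible in $\cA$.

The element $z\in R$ is a root of $q(X)=X^dp(1-1/X)\in\Z[X]$, and $q$ is monic because $p(1)=1$.
The $d$ values $z(\xi)$ are distinct, so $1,z,\dots,z^{d-1}$ is a basis of $\cA$ over $\Q$ and of $\Z[z]$ over $\Z$.
We have $w=z(1-z)$, $t=-(1-z)^2/w$ and $t^{-1}=-z^2/w$. Hence $R=\Z[z][1/w]$.

Choose an integer $N\ge2$ such that
\begin{equation}\label{eq:N}
  \disc q\mid N,\qquad N/w\in\Z[z],\qquad N/c\in\Z[z].
\end{equation}

\begin{theorem}\label{thm:bound}
If the equation $a\ol{a}=c$ has a solution $a\in I$, then it has a solution $a\in I$ with
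\begin{equation}\label{eq:bound}
  h(a)\le\tfrac12h(c)+8N^{2d(d+2)}\log N.
\end{equation}
\end{theorem}

Two auxiliary rings appear in the proofs, but not in the algorithm.
Let $\cO=\prod_E\cO_E$, where $E$ runs over the field factors of $\cA$, and let $\wt{R}=\cO[1/w]$.
Since $\disc q=[\cO:\Z[z]]^2\prod_Ed_E$, the choice of $N$ gives
\begin{equation}\label{eq:inclusions}
  |d_E|\le N,\qquad N\cO\subset\Z[z],\qquad N\wt{R}\subset R\subset\wt{R}\subset\cO[1/N].
\end{equation}

\subsection{Two finite procedures}
The first lemma is Northcott's theorem for $\cA$, with its usual proof.

\begin{lemma}\label{lem:list}
Given an integer $C\ge1$, one can list a finite subset of $\cA$ that contains every $a\in\cA^\times$ with $h(a)\le\log C$.
\end{lemma}
\begin{proof}
For such $a$, let $\ell$ be the product of the leading coefficients of the minimal polynomials over $\Z$ of its components.
Then $\ell a\in\cO$, and \eqref{eq:height} gives $\ell\le C^d$ and $|a(\xi)|\le C^d$. By \eqref{eq:inclusions},
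\[a=\frac{1}{N\ell}\sum_{i=0}^{d-1}r_iz^i,\qquad\text{where}\quad r_i\in\Z\quad\text{and}\quad\Bigl|\sum_{i=0}^{d-1}r_iz(\xi)^i\Bigr|\le NC^{2d}\quad\text{for all }\xi.\]
Thus $|r_i|\le LNC^{2d}$, where $L$ is any integer exceeding the sum of the absolute values of the entries of the inverse of the Vandermonde matrix $(z(\xi)^i)$.
We list all $\ell$ and $r_i$ in these ranges.
\end{proof}

\begin{lemma}\label{lem:member}
One can decide whether a given $a\in\cA$ belongs to $I$.
\end{lemma}
\begin{proof}
Multiply the generators $b_j$ of $I$ by a power of the unit $w$, so that they lie in $\Z[z]$. Let $J$ be the $\Z$-span of the elements $z^ib_j$ with $0\le i<d$.
Then $J$ is an ideal of $\Z[z]$ and $I=\bigcup_{k\ge0}w^{-k}J$. Since $c\in I$, the lattice $J$ has full rank in $\cA$.

Take an integer $\ell>0$ with $\ell a\in J$. The classes of $a,wa,w^2a,\dots$ lie in the finite group $\ell^{-1}J/J$, and each determines the next.
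Compute them until one repeats. Then $a\in I$ exactly when the zero class has appeared.
\end{proof}

\subsection{Approximating fractional powers}

\begin{lemma}\label{lem:powers}
Let $a\in\cA^\times$ be such that $a$ and $N/a$ lie in $\wt{R}$, and let $\lambda\in[0,1]$ be rational. There exist $y\in\cA^\times$ and an integer $1\le s\le N^{2d}$ such that
\begin{enumerate}
\item $y$ and $Ns/y$ lie in $\wt{R}$;
\item $h\bigl(y(\xi)/a(\xi)^\lambda\bigr)\le2\log N$ for every root $\xi$ of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $y$ one component at a time. Fix a factor $E$ of $\cA$, of degree $k$, and use the same letters for elements of $\cA$ and for their components in $E$. Put
\[\fb=\prod_\fp\fp^{\lceil\lambda\nu_\fp(a)\rceil}.\]
By \eqref{eq:inclusions}, $a$ is a unit of $\cO_E[1/N]$, so only primes dividing $N$ occur. The product of their norms is at most $N^k$. Therefore
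\[|\Nm a|^\lambda\le\Nm\fb\le N^k|\Nm a|^\lambda.\]
The numbers $r_\sigma=N^2|\sigma(a)|^\lambda$ have product $N^{2k}|\Nm a|^\lambda\ge N^k\Nm\fb>\sqrt{|d_E|}\,\Nm\fb$.
Theorem~\ref{thm:minkowski} gives a nonzero $y\in\fb$ with
\[|\sigma(y)|<N^2|\sigma(a)|^\lambda\qquad\text{for all }\sigma\colon E\to\CC.\]
The ideal $\fc_E=y\fb^{-1}$ is integral, and its norm is at most $N^{2k}$. Having done this for all $E$, set $s=\prod_E\Nm\fc_E\le N^{2d}$.

The ring $\cO_E[1/w]$ consists of the elements with nonnegative valuation at each prime $\fp\nmid w$.
At such a prime $0\le\nu_\fp(a)\le\nu_\fp(N)$, whence $0\le\nu_\fp(\fb)\le\nu_\fp(N)$.
Since $\fc_E$ divides $s$, we obtain $0\le\nu_\fp(y)\le\nu_\fp(Ns)$. This is (1).

Write $\lambda=j/l$ with integers $j\ge0$ and $l>0$. As $y\in\fb$, the element $y^l/a^j$ is an algebraic integer.
Its conjugates have absolute value less than $N^{2l}$, so its height is at most $2l\log N$. Now (2) follows from \eqref{eq:rules}.
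\end{proof}

\subsection{Proof of the height bound}
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Every solution lies in $\cA^\times$. By Lemma~\ref{lem:list}, there is a solution $a\in I$ of least height.
We have $N/a=\ol{a}\cdot N/c\in R$, so Lemma~\ref{lem:powers} applies to $a$.
Put $m=N^{2d(d+2)}$. For $j=0,1,\dots,m$, let $y_j$ and $s_j$ be given by that lemma with $\lambda=j/(2m)$.

We first find a unit. For $1\le s\le N^{2d}$, the ring $\wt{R}/N^2s\wt{R}$ is a localization of the finite ring $\cO/N^2s\cO$, hence a quotient of it.
So it has at most $N^{(2d+2)d}$ elements. Consequently, the $m+1$ pairs
\[\bigl(s_j,\ y_j\bmod N^2s_j\wt{R}\bigr)\]
take at most $N^{2d}\cdot N^{(2d+2)d}=m$ values. Choose $i<j$ giving the same pair, and put $s=s_i=s_j$ and $u=y_j/y_i$.
By Lemma~\ref{lem:powers}(1) and \eqref{eq:inclusions},
\[u-1=N\cdot\frac{y_j-y_i}{N^2s}\cdot\frac{Ns}{y_i}\in N\wt{R}\subset R.\]
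Exchanging $i$ and $j$ shows that $u^{-1}\in R$ as well. Thus $u\in R^\times$, and
\[a'=a\ol{u}/u\]
lies in $I$ and satisfies $a'\ol{a'}=c$.

We now compare heights. Put $\mu=(j-i)/(2m)$, so that $1/(2m)\le\mu\le1/2$.
By Lemma~\ref{lem:powers}(2), in $\Gamma$ we have $u(\xi)=a(\xi)^\mu\gamma_\xi$ with $h(\gamma_\xi)\le4\log N$.
Since $a(\xi^{-1})=c(\xi)/a(\xi)$, it follows that
\[a'(\xi)=a(\xi)\,\frac{u(\xi^{-1})}{u(\xi)}=a(\xi)^{1-2\mu}\,c(\xi)^\mu\,\frac{\gamma_{\xi^{-1}}}{\gamma_\xi}\qquad\text{in }\Gamma.\]
The minimality of $a$ and \eqref{eq:rules} give
\[h(a)\le h(a')\le(1-2\mu)h(a)+\mu h(c)+8\log N.\]
Hence $h(a)\le\frac12h(c)+4\mu^{-1}\log N\le\frac12h(c)+8m\log N$.
\end{proof}

\section{Applications in knot theory}\label{sec:knot}

\subsection{Algebraic unknotting number}\label{sub:algorithm}
The input is a Seifert matrix $V$ of $K$, which Seifert's algorithm produces from any diagram.

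\emph{Step 1.} Compute $\Delta$. If $\Delta=1$, then $u_a(K)=0$, and we stop. Otherwise compute the square-free part $p$ and the matrix $H$ of \eqref{eq:H}.

\emph{Step 2.} Look for $k\in\{0,\dots,2nd\}$ such that $c=\pair{v_k}{v_k}$ is coprime to $p$ over $\Q$.
If there is none, report $u_a(K)>1$. Otherwise let $I\subset R$ be generated by the entries of $Hv_k$.

\emph{Step 3.} Find $N$ as in \eqref{eq:N} by clearing the denominators of $1/w$ and $1/c$ in the basis $1,z,\dots,z^{d-1}$.
Take an integer $C$ such that $\log C$ exceeds the right-hand side of \eqref{eq:bound}, and form the list of Lemma~\ref{lem:list}.

\emph{Step 4.} For each $a$ on the list, check whether $a\ol{a}=\pm c$, and use Lemma~\ref{lem:member} to check whether $a\in I$.
Report $u_a(K)=1$ if some $a$ passes both checks, and $u_a(K)>1$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each step is a finite computation. The answer in Step 2 is correct by Proposition~\ref{prop:norm}(1).
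If Step 3 is reached, Proposition~\ref{prop:norm}(2) says that $u_a(K)=1$ exactly when $a\ol{a}=\epsilon c$ is solvable in $I$ for some sign $\epsilon$.
Replacing $c$ by $\epsilon c$ affects neither \eqref{eq:N} nor $h(c)$. By Theorem~\ref{thm:bound}, if there is a solution, then there is one on the list.
\end{proof}

\subsection{Connected sums}
By Lemma~\ref{lem:generator}, the self-pairing of a single element certifies that $u_a(K)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The knot $T(2,2g+1)$ has a Seifert matrix $V_g$ of size $2g$, with $-1$ on the diagonal, $1$ just above it, and $0$ elsewhere.
The minors of $V_g-tV_g^T$ formed by the last $k$ rows and columns satisfy $D_k=(t-1)D_{k-1}+tD_{k-2}$, so
\[D_1=t-1,\quad D_2=t^2-t+1,\quad D_3=(t-1)(t^2+1),\quad D_4=t^4-t^3+t^2-t+1.\]
We use $V_2$ for $K_1$ and $-V_1$ for $K_2$. With $\theta=t+t^{-1}$, the Alexander polynomials are $\Delta_1=\theta^2-\theta-1$ and $\Delta_2=\theta-1$.
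Let $e_i$ be the class of the first basis vector in the Alexander module of $K_i$. By Theorem~\ref{thm:seifert}, in $\Q(t)/\Lambda$ we have
\[\Bl(\theta e_1,\theta e_1)=\frac{\theta^3(\theta-2)}{\Delta_1}=\frac{-\theta}{\Delta_1},\qquad
  \Bl(e_2,e_2)=\frac{2-\theta}{\Delta_2}=\frac{1}{\Delta_2},\]
where we used $\theta^3(\theta-2)+\theta=\theta(\theta-1)\Delta_1$.
The knot $K_1\#K_2$ has Seifert matrix $V_2\oplus(-V_1)$, so its pairing is the orthogonal sum of the two pairings. For $x=(\theta e_1,e_2)$ we get
\[\Bl(x,x)=\frac{\Delta_1-\theta\Delta_2}{\Delta_1\Delta_2}=\frac{-1}{\Delta_1\Delta_2}.\]
Lemma~\ref{lem:generator} and Theorem~\ref{thm:fogel}, applied to $e_2$ and to $x$, give $u_a(K_2)=u_a(K_1\#K_2)=1$.
Finally, $K_1$ has signature $\sigma(K_1)=-4$ and is unknotted by two crossing changes. The classical bound $|\sigma(K)|\le2u_a(K)$ (see \cite[Section 1]{BF}) gives $u_a(K_1)=2$.
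\end{proof}

\begin{thebibliography}{FJP97}

\bibitem[AV18]{AV}
S.~Akhtari and J.~D. Vaaler, \emph{On the height of solutions to norm form equations}, Acta Arith. \textbf{183} (2018), 385--396.

\bibitem[BF14]{BF}
M.~Borodzik and S.~Friedl, \emph{On the algebraic unknotting number}, Trans. London Math. Soc. \textbf{1} (2014), 57--84.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BP26]{BP}
M.~Borodzik and W.~Politarczyk, \emph{Norm groups of orders and the algebraic unknotting number}, preprint, 2026, arXiv:2611.34200.

\bibitem[BS66]{BS}
Z.~I. Borevich and I.~R. Shafarevich, \emph{Number theory}, Academic Press, 1966.

\bibitem[FJP97]{FJP}
C.~Fieker, A.~Jurk and M.~Pohst, \emph{On solving relative norm equations in algebraic number fields}, Math. Comp. \textbf{66} (1997), 399--410.

\bibitem[Fog94]{Fogel}
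M.~E. Fogel, \emph{Knots with algebraic unknotting number one}, Pacific J. Math. \textbf{163} (1994), 277--295.

\bibitem[FP17]{FP}
S.~Friedl and M.~Powell, \emph{A calculation of Blanchfield pairings of 3-manifolds and knots}, Mosc. Math. J. \textbf{17} (2017), 59--77.

\bibitem[Mur90]{Murakami}
H.~Murakami, \emph{Algebraic unknotting operation}, Questions Answers Gen. Topology \textbf{8} (1990), 283--292.

\bibitem[Neu99]{Neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Tro73]{Trotter}
H.~F. Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. \textbf{20} (1973), 173--207.

\end{thebibliography}
\end{document}
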